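\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Cas}{\mathrm{Cas}}

\begin{document}

\title{Removal of the Regularization from the Chern-Simons Integral\\
in an Abstract Wiener Space Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Mitoma and Nishikawa gave an asymptotic expansion of the one-loop Chern-Simons integral for an acyclic flat connection and Wilson lines smeared at a fixed scale $\epsilon$. We show that, for every flat connection and every smooth link, this integral is an entire function of $1/k$ and has a limit as $\epsilon\to0$, which we compute. With heat kernel smoothing, the limit also exists at every order in the cubic and ghost interaction, and a Wiener integral containing the whole interaction has an expansion which is uniform for $\epsilon\ge k^{-\delta}$, $\delta<1/6$. The Hopf link shows that the one-loop limit alone is not a link invariant.
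\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

Witten's integral over connections \cite{Wi} has been given a mathematical meaning in two ways which concern us here. The first defines the integral itself by infinite dimensional analysis. Albeverio and Sch\"afer \cite{ASc} did this for Abelian groups. Albeverio and Sengupta \cite{ASe} did it in the axial gauge on $\mathbf R^3$, where the action is quadratic, and in that gauge Hahn \cite{Ha} removed the smearing of the Wilson lines. On a closed three-manifold, Mitoma and Nishikawa \cite{MN} used ideas of It\^o \cite{It} and of Malliavin and Taniguchi \cite{MT} to define the one-loop approximation in the Lorentz gauge. They proved an asymptotic expansion in powers of $k^{-1/2}$, for an acyclic flat connection and a fixed smearing scale $\epsilon>0$. The cubic term was taken up by Albeverio and Mitoma \cite{AM} and by Mitoma \cite{Mi}; see also \cite{We} for a fermionic model with cutoffs. To our knowledge, the regularization has stayed in place in all of this non-Abelian work on closed manifolds.

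The second way leaves the integral formal and defines its Feynman diagrams, either as integrals over configuration spaces \cite{GMM,BN,AS1,AS2,Ko,BT,AF} or by heat kernel renormalization \cite{Co,CFG}. Non-acyclic connections are treated in \cite{CM,MW} and, together with links, in \cite{Ia}. The finiteness of each diagram is known from this work. Our aim is to pass from the first approach to the second by letting $\epsilon$ tend to zero.

Let $M$ be a closed oriented Riemannian three-manifold, $G$ a compact Lie group with an invariant inner product on its Lie algebra $\g$, and $A_0$ a flat connection on $M\times G$. Let $\gamma_1,\dots,\gamma_\ell$ be smooth loops carrying irreducible unitary representations $R_j$. For an orthonormal basis $\{E_\alpha\}$ of $\g$ we write $\sum_\alpha R_j(E_\alpha)^2=-\Cas_j\cdot I$. Let $F$ be the Wilson line of these loops, and let $I^\epsilon_k(F)$ be its normalized one-loop integral, recalled in Section~\ref{s2}. The field is smoothed either by de Rham's regularizer, as in \cite{MN}, or by the heat operator. If $H^1(M,d_{A_0})\ne0$, the harmonic one-forms are held fixed. Put
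\[
z=\ii/2k .
\]

\begin{thm}
Let $A_0$ be any flat connection, and let the loops form a smooth embedded link.

$(1)$ For either smoothing there is a constant $C$, independent of $n$ and of small $\epsilon$, such that
\[
I^\epsilon_k(F)=\sum_{n=0}^\infty J^\epsilon_nz^n,\qquad |J^\epsilon_n|\le \frac{C^{n+1}}{n!}.
\]
Locally uniformly in $z\in\mathbf C$,
\[
\lim_{\epsilon\to0}\sum_{n=0}^\infty J^\epsilon_nz^n=\exp\Big(-\frac z2\sum_j\Cas_j\Tw_j\Big)\,\mathcal W(z).
\]
Here $\mathcal W$ is an explicit entire function which does not depend on the smoothing. The number $\Tw_j$ is the mean twist \eqref{tw} for de Rham's smoothing, and is zero for heat smoothing.

$(2)$ For heat smoothing, the correction of each order in the cubic and ghost interaction is an entire function of $z$. As $\epsilon\to0$ it converges locally uniformly, without counterterms, to a series of configuration space integrals.

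$(3)$ The Wiener integral $\mathcal Z^\epsilon(k)$ of \eqref{full}, which contains the whole interaction, satisfies
\[
\mathcal Z^\epsilon(k)=\sum_{n<N}\mathcal J_n^\epsilon z^n+O(k^{-N})
\quad\text{uniformly for } k^{-\delta}\le\epsilon\le1,
\]
for every $N$ and $0<\delta<1/6$. Each $\mathcal J^\epsilon_n$ converges as $\epsilon\to0$ to the corresponding finite sum of configuration space integrals.
\end{thm}

Part (1) turns the expansion of \cite{MN} into a convergent series in integer powers of $1/k$, dispenses with acyclicity, and removes the regularization at each fixed $k$. Its bound is sharp up to the value of $C$. The factor in front of $\mathcal W$ is the framing factor expected from \cite{Wi,GMM}, and it comes from the same mechanism as C\u alug\u areanu's formula \cite{Ca}.

One might hope that $\mathcal W$ is a link invariant up to this factor. We disprove this by an exact computation for the Hopf link, which also corrects the closed formula in \cite[Section 6]{MN}. The need for the cubic term was already seen at second order for knots in $\mathbf R^3$ \cite{GMM,BN}. In (2) and (3) we do not take the limit of the sum over all orders at fixed $k$. Nor do we prove invariance of the limiting coefficients; for that question see \cite{AS2,AF,Ia}.

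Section~\ref{s2} sets up the one-loop integral, and Section~\ref{s3} evaluates it on Wilson lines. Section~\ref{s4} contains the estimates of the propagator. Part (1) is proved in Section~\ref{s5}, and parts (2) and (3) in Section~\ref{s6}. Section~\ref{s7} treats the Hopf link.

Square roots are principal values, repeated Lie algebra indices are summed, and $\|\cdot\|$ is the supremum norm.

\section{One-loop approximation}\label{s2}

Write $d_0=d+[A_0,\cdot\,]$ and $\Delta=d_0d_0^*+d_0^*d_0$. Let $\Delta^{-1}$ be the Green operator, which is zero on harmonic forms. We normalize the Chern-Simons weight as
\[
\exp\Big[\ii k\Big\{(A,*d_0A)+\frac13\int_M\langle A\wedge[A,A]\rangle\Big\}\Big],\qquad k\ge1 .
\]
The quadratic part then agrees with \cite{MN}, and the usual level is $4\pi k$. In the Lorentz gauge this part becomes the quadratic form of the self-adjoint operator
\[
Q(A,\phi)=(*d_0A-d_0{*\phi},\ d_0{*A})
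\]
on $\Omega^1(M,\g)\oplus\Omega^3(M,\g)$, whose square is $\Delta$. Let $\lambda_i$ be the non-zero eigenvalues of $Q$, with real orthonormal eigenforms $e_i=(e_i^A,e_i^\phi)$. The block of $Q\Delta^{-1}$ which maps one-forms to one-forms is
\begin{equation}\label{G}
\mathcal G=*d_0\Delta^{-1}=\sum_i\lambda_i^{-1}e_i^A\otimes e_i^A .
\end{equation}

We use two kinds of smoothing operators $S_\epsilon$ on one-forms.

\smallskip
(H) $S_\epsilon=e^{-\epsilon^2\Delta/2}$, with $0<\epsilon\le1$.

\smallskip
(R) $S_\epsilon A=\int_{\mathbf R^D}\Phi_{\epsilon y}^*A\,\rho(y)\,dy$, with $\epsilon$ small. Here $\rho$ is a smooth probability density of compact support, and $\Phi_y$ is a smooth family of diffeomorphisms of $M$ with $\Phi_0=\mathrm{id}$. We require that
\[
V_x=\partial_y\Phi_y(x)|_{y=0}:\mathbf R^D\to T_xM
\]
be onto for every $x$.

\smallskip
The regularizer of de Rham \cite[\S15]{dR} used in \cite{MN} is of type (R). There $\Phi_y$ is the composite of the local translations attached to a finite family of charts covering $M$, and $\rho$ is the product of the mollifiers. In both cases $S_\epsilon$ has a smooth kernel. In case (R) this is because $y\mapsto\Phi_{\epsilon y}(x)$ is a submersion on the support of $\rho$.

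Put $a_i=(1+\lambda_i^2)^{-p}$, with $p$ so large that $\sum a_i|\lambda_i|<\infty$. Let $H$ be the Hilbert space with orthonormal basis $h_i=a_i^{1/2}e_i$, and let $(B,H,\mu)$ be an abstract Wiener space. The variables $\xi_i(\omega)=\langle\omega,h_i\rangle$, $\omega\in B$, are independent standard Gaussians, and $E$ denotes the integral against $\mu$. Set
\[
CS(\omega)=\sum_ia_i\lambda_i\xi_i^2,\qquad \omega^\epsilon=\sum_ia_i^{1/2}\xi_i\,S_\epsilon e_i^A .
\]
Following \cite{It,MN}, the normalized one-loop integral of a function $\Psi$ of a one-form is
\begin{equation}\label{ito}
I_k^\epsilon(\Psi)=\lim_{n\to\infty}
\frac{E\big[\Psi(\sqrt n\,\omega^\epsilon)\,e^{\ii kn\,CS(\omega)}\big]}{E\big[e^{\ii kn\,CS(\omega)}\big]} .
\end{equation}
If $H^1(M,d_0)=0$, the kernel of $Q$ consists of three-forms, which do not enter the integrand, and \eqref{ito} is the integral of \cite{MN}. Otherwise we have held the harmonic one-forms fixed at zero, since they do not appear in the phase; compare \cite{CM,MW}.

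The next lemma is an elementary case of the contour rotation of \cite{MT}.

\begin{lemma}\label{rot}
Let $\Psi$ be an entire function on the Banach space of continuous $\g\otimes\mathbf C$-valued one-forms, with $|\Psi(A)|\le Ce^{C\|A\|}$. Then the limit \eqref{ito} exists and equals $E[\Psi(\mathsf A)]$, where
\begin{equation}\label{field}
\mathsf A=\sum_i(z/\lambda_i)^{1/2}\xi_i\,S_\epsilon e_i^A .
\end{equation}
The bilinear covariance of $\mathsf A$ is $zS_\epsilon\mathcal GS_\epsilon^*$.
\end{lemma}

\begin{proof}
Since $S_\epsilon$ has a smooth kernel, the numbers $s_i=\|S_\epsilon e_i^A\|$ decrease rapidly. Hence $\exp(C\sum s_i|\xi_i|)$ is integrable for every $C$. This function dominates all the passages to the limit below.

For a standard Gaussian $\xi$, an entire function $\psi$ of exponential type and $\operatorname{Re}b>0$, we have
\[
E\big[\psi(\xi)e^{(1-b)\xi^2/2}\big]=b^{-1/2}E\big[\psi(b^{-1/2}\xi)\big].
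\]
This follows by scaling for $b>0$, and by analyticity in general. Apply it to each of finitely many coordinates, with $b_i=1-2\ii kna_i\lambda_i$, and let the number of coordinates tend to infinity. The product $\prod b_i^{-1/2}$ has a non-zero limit. The quotient in \eqref{ito} therefore equals
\[
E\Big[\Psi\Big(\sum_i(na_i/b_i)^{1/2}\xi_i\,S_\epsilon e_i^A\Big)\Big].
\]
Now $|na_i/b_i|\le(2k|\lambda_i|)^{-1}$, and $na_i/b_i\to z/\lambda_i$ as $n\to\infty$. This gives \eqref{field}. The covariance follows from \eqref{G}.
\end{proof}

\section{Stochastic Wilson line}\label{s3}

Let $\Gamma$ be the disjoint union of the parameter circles, and let $\gamma:\Gamma\to M$ be the map given by the loops. The Wilson line is
\[
F(A)=\prod_j\Tr_{R_j}\mathcal P\exp\int_{\gamma_j}(A_0+A),
\]
with earlier times on the left. The opposite order is used in \cite{MN}. It changes the definition of $\Theta$ below, but none of the arguments.

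For distinct $t_1,\dots,t_q\in\Gamma$, define $\Theta_{\alpha_1\dots\alpha_q}(t_1,\dots,t_q)$ as follows. Insert $E_{\alpha_i}$ at time $t_i$ into the holonomy of $A_0$, take the trace on each component, and multiply the traces. With $A(t)=A(\dot\gamma(t))$, the iterated integral expansion reads
\begin{equation}\label{dyson}
F(A)=\sum_{q=0}^\infty\frac1{q!}\int_{\Gamma^q}\Theta_{\alpha_1\dots\alpha_q}(t)\,A^{\alpha_1}(t_1)\cdots A^{\alpha_q}(t_q)\,dt .
\end{equation}
The function $\Theta$ is continuous off the diagonals, and is invariant under simultaneous permutations of times and indices. Parallel transport by $A_0$ is unitary, so
\begin{equation}\label{thb}
|\Theta_{\alpha_1\dots\alpha_q}|\le C^{q+1}.
\end{equation}
If $t_1$ and $t_2$ tend to the same point of the $j$-th circle, distinct from the other times, then
\begin{equation}\label{cas}
\Theta_{\alpha\alpha\alpha_3\dots\alpha_q}(t_1,t_2,t_3,\dots,t_q)\longrightarrow-\Cas_j\,\Theta_{\alpha_3\dots\alpha_q}(t_3,\dots,t_q).
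\end{equation}
The same holds for several pairs merging at distinct points.

For $K\in L^1(\Gamma^2,\g\otimes\g)$ put
\begin{equation}\label{Jn}
J_n[K]=\frac1{2^nn!}\int_{\Gamma^{2n}}\Theta_{\alpha_1\beta_1\dots\alpha_n\beta_n}(s_1,t_1,\dots,s_n,t_n)\prod_{i=1}^nK^{\alpha_i\beta_i}(s_i,t_i)\,ds\,dt .
\end{equation}
By \eqref{thb}, $J_n$ is continuous on $L^1$, and
\begin{equation}\label{Jb}
|J_n[K]|\le C\,(C\|K\|_{L^1})^n/n!.
\end{equation}

\begin{proposition}\label{chord}
Let $K_\epsilon(s,t)$ be the kernel of $S_\epsilon\mathcal GS_\epsilon^*$ evaluated on $\dot\gamma(s)$ and $\dot\gamma(t)$. For arbitrary smooth loops and every $k$,
\[
I_k^\epsilon(F)=\sum_{n=0}^\infty J_n[K_\epsilon]\,z^n .
\]
\end{proposition}

\begin{proof}
By \eqref{thb}, the series \eqref{dyson} is dominated by $Ce^{C\|A\|}$. Thus Lemma~\ref{rot} applies, and we may take expectations term by term. Odd terms vanish. By Wick's formula, the term $q=2n$ is a sum over $(2n)!/2^nn!$ pairings. They all contribute equally, by the symmetry of $\Theta$.
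\end{proof}

The remainder in \cite{MN} is estimated through absolute moments of $\mathsf A$, and these are unbounded as $\epsilon\to0$. For instance, in case (H) the quantity $E|\int_{\gamma_j}\mathsf A|^2$ tends to infinity for an embedded loop, because its current is not in $H^{-1/2}$. We shall instead estimate $K_\epsilon$, which retains the signs of the $\lambda_i$.

\section{Propagator}\label{s4}

For $0\le\epsilon\le1$, let $g_\epsilon(x,x')$ be the kernel of $\Delta^{-1}e^{-\epsilon^2\Delta}$ on zero-forms. Let $\mathcal G_\epsilon(x,x')$ be the kernel of $\mathcal Ge^{-\epsilon^2\Delta}$, regarded as a form of bidegree $(1,1)$ on $M\times M$. As in \cite{AS1}, we combine them into one $\g\otimes\g$-valued two-form,
\begin{equation}\label{P}
P_\epsilon=\mathcal G_\epsilon+(*d_0)_x\,g_\epsilon-(*d_0)_{x'}\,g_\epsilon .
\end{equation}

Let $r=\operatorname{dist}(x,x')$, and fix $r_0$ below the injectivity radius. For $r<r_0$ put $X=-\exp_x^{-1}x'$. Let $\Pi$ and $\mathcal U$ be the parallel transports from $x'$ to $x$, along the short geodesic, for the Levi-Civita connection and for $d_0$ respectively. We regard $\mathcal U$ as an element of $\g\otimes\g$, so that
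\[
\mathcal U=\Omega+O(r),\qquad \Omega=E_\alpha\otimes E_\alpha .
\]
Let $\Xi=dx-\Pi\,dx'$, a one-form with values in $T_xM$. In an oriented orthonormal frame, write $\det(X,\Xi,\Xi)=\sum\varepsilon_{abc}X^a\,\Xi^b\wedge\Xi^c$.

\begin{lemma}\label{prop}
There is a function $\chi$ with $0\le\chi\le1$ and $\chi(\infty)=1$ such that, uniformly for $0\le\epsilon\le1$ and $0<r<r_0$,
\begin{equation}\label{Psing}
P_\epsilon=-\chi(r/\epsilon)\,\frac{\det(X,\Xi,\Xi)}{8\pi r^3}\,\mathcal U+O(1).
\end{equation}
In particular,
\begin{equation}\label{Gsing}
\mathcal G_0(x,x')(v,v')=\frac{\det(X,v,\Pi v')}{4\pi r^3}\,\mathcal U+O(|v||v'|).
\end{equation}
Off the diagonal, $P_\epsilon\to P_0$ locally uniformly as $\epsilon\to0$. The pull-backs of $P_\epsilon$ to the diagonal are uniformly bounded and converge uniformly.
\end{lemma}

\begin{proof}
Let $H_t$ be the heat kernel of $\Delta$ on zero-forms or on one-forms, and let $\mathcal T$ be $\mathcal U$ or $\Pi\otimes\mathcal U$ accordingly. Put $h_t=(4\pi t)^{-3/2}e^{-r^2/4t}$. We use the standard expansion \cite[Theorems 2.26 and 2.30]{BGV}. For $J$ large, $0<t\le1$ and $r<r_0$, the difference
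\[
H_t-h_t\sum_{j\le J}t^j\mathsf u_j
\]
is bounded in $C^1$. The $\mathsf u_j$ are smooth, and $\mathsf u_0$ is $\mathcal T$ times a smooth function of the form $1+O(r^2)$. Away from the diagonal, $H_t$ is bounded in $C^1$ uniformly in $t$.

Since $\nabla_x\mathsf u_0=O(r)$ and $\nabla_x(r^2/2)=X$, we obtain
\begin{equation}\label{dH}
\nabla_xH_t=-\frac{h_t}{2t}\,X\otimes\mathcal T+O\Big(1+h_t\Big(\frac{r^3}t+r+t\Big)\Big).
\end{equation}
The integral of the error over $0<t\le1$ is bounded, because
\[
\int_0^\infty h_t\,dt=\frac1{4\pi r},\qquad \int_0^\infty \frac{h_t}{2t}\,dt=\frac1{4\pi r^3},\qquad th_t\le t^{-1/2}.
\]
As $d_0$ annihilates harmonic forms, we have
\[
*d_0\Delta^{-1}e^{-\epsilon^2\Delta}=\int_{\epsilon^2}^\infty *d_0e^{-t\Delta}\,dt ,
\]
and the part $t\ge1$ has a smooth kernel. Define $\chi$ by $\int_{\epsilon^2}^\infty (h_t/2t)\,dt=\chi(r/\epsilon)/4\pi r^3$.

Now apply to \eqref{dH} the contraction which turns $\nabla$ into $*d_0$. For the derivative in $x'$, use the symmetry of $g_\epsilon$ and $\nabla_{x'}(r^2/2)=-\Pi^{-1}X$. Up to $O(1)$, the three terms of \eqref{P} become $\chi\,\mathcal U/8\pi r^3$ times
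\[
2\det(X,dx,\Pi\,dx'),\qquad-\det(X,dx,dx),\qquad-\det(X,\Pi\,dx',\Pi\,dx').
\]
Their sum is $-\det(X,\Xi,\Xi)$, which proves \eqref{Psing}.

Convergence off the diagonal follows from the bound on $H_t$ there. On the diagonal, \eqref{dH} gives $\nabla_xH_t=O(t^{-1/2})$, which is integrable at $t=0$.
\end{proof}

By dominated convergence, the integrable function $\mathcal G_0$ is the kernel of $\mathcal G$. We denote by $P_0(x,x)$ the limit of the pull-backs of $P_\epsilon$ to the diagonal.

From now on $\gamma$ is an embedding parametrized by arc length, and we identify $\Gamma$ with its image. For $s\ne t$ put
\[
K_0(s,t)=\mathcal G_0(\gamma(s),\gamma(t))(\dot\gamma(s),\dot\gamma(t)).
\]
The next lemma is a uniform version of the finiteness theorems of \cite{AS2,BT}. In place of a compactification we use semialgebraic geometry, as is done for Euclidean configuration spaces in \cite{HLTV}.

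\begin{lemma}\label{dom}
Let $x_1,\dots,x_{m+q}$ be the coordinates of $M^m\times\Gamma^q$. Consider a finite wedge product of components $P_\epsilon^{\alpha\beta}(x_i,x_j)$, where $i=j$ is allowed. Its part of top degree is dominated by an integrable density which does not depend on $\epsilon\in[0,1]$.

Moreover $K_0$ is bounded, and in case {\rm(H)} the $K_\epsilon$ are uniformly bounded.
\end{lemma}

\begin{proof}
By compactness it suffices to work near one configuration. Choose disjoint small charts around its distinct points, such that the link is a coordinate axis in each chart that it meets. The factors with $i=j$, and those joining different charts, are uniformly bounded forms.

For two points in the same chart, let $\varsigma=|x-x'|$ be the coordinate distance and put $\theta=(x-x')/\varsigma$. Then $X=\varsigma\theta+O(\varsigma^2)$ and $d\varsigma=O(1)$. Hence
\[
\Xi=d(x-x')+O(\varsigma)=\varsigma\,d\theta+X\,\frac{d\varsigma}{\varsigma}+O(\varsigma).
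\]
The multiple of $X$ drops out of $\det(X,\Xi,\Xi)$. By \eqref{Psing}, $P_\epsilon$ is therefore a linear combination, with uniformly bounded coefficients, of products of two of the forms $d\theta^a$, $dx^a$, $dx'^a$. If both points move on the link, then $\theta$ is locally constant. This proves the assertions about $K_0$ and $K_\epsilon$.

In general, the part of top degree is bounded by a constant times a finite sum of densities $|d\psi_1\wedge\dots\wedge d\psi_{3m+q}|$. Each $\psi_l$ is either a coordinate or a component of one of the vectors $\theta$. Thus $\psi=(\psi_l)$ is a bounded smooth semialgebraic map, defined on a box with its diagonals removed.

The number of connected components of the fibres of such a map is bounded, by Hardt's triviality theorem \cite[Section 9.3]{BCR}. A point at which $d\psi$ is invertible is isolated in its fibre. By the area formula, the integral of the density is at most that bound times the volume of the image of $\psi$. So it is finite.
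\end{proof}

\section{Expansion theorem}\label{s5}

Since $K_0$ is bounded, \eqref{Jb} shows that
\[
\mathcal W(z)=\sum_{n=0}^\infty J_n[K_0]\,z^n
\]
is an entire function.

In case (R), let $y$ and $y'$ be independent with density $\rho$, and write $\mathbb E$ for the average over them. Along the link put
\[
T=\dot\gamma,\qquad N=\nabla_tT,\qquad w(t)=V_{\gamma(t)}(y-y'),
\]
and let $w_\perp$ be the component of $w$ normal to $T$. The \emph{mean twist} of $\gamma_j$ is
\begin{equation}\label{tw}
\Tw_j=\int_{\gamma_j}\tau(t)\,dt,\qquad
\tau(t)=\mathbb E\,\frac{\det(T,w_\perp,\nabla_tw_\perp)}{2\pi|w_\perp|^2}.
\end{equation}
The average converges absolutely, because $w_\perp$ has a bounded density in the normal plane. In case (H) we put $\Tw_j=0$.

\begin{theorem}\label{T1}
Let $A_0$ be any flat connection and $\gamma$ a smooth embedded link. Then $I_k^\epsilon(F)=\sum_nJ_n[K_\epsilon]z^n$, and $|J_n[K_\epsilon]|\le C^{n+1}/n!$ uniformly for small $\epsilon$. Locally uniformly in $z\in\mathbf C$,
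\[
\lim_{\epsilon\to0}\sum_{n=0}^\infty J_n[K_\epsilon]z^n=\exp\Big(-\frac z2\sum_j\Cas_j\Tw_j\Big)\mathcal W(z).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{chord} and \eqref{Jb}, it is enough to bound $\|K_\epsilon\|_{L^1}$ uniformly and to find the limit of each coefficient. In case (H), Lemmas \ref{prop} and \ref{dom} give $K_\epsilon\to K_0$ boundedly and almost everywhere, which finishes the proof. We now treat case (R).

\textit{Step $1$}. Put
\[
x=\Phi_{\epsilon y}(\gamma(s)),\quad v=\partial_sx,\qquad x'=\Phi_{\epsilon y'}(\gamma(t)),\quad v'=\partial_tx' .
\]
Since $V$ is onto at every point, the laws of $x$ and $x'$ have densities at most $C\epsilon^{-3}$. By the definition of $S_\epsilon$,
\[
K_\epsilon(s,t)=\mathbb E\big[\mathcal G_0(x,x')(v,v')\big].
\]
Hence $K_\epsilon\to K_0$ uniformly outside each neighborhood of the diagonal of $\Gamma^2$.

Fix a small $\eta>0$. Let $s$ and $t$ lie on the same component, with $u=s-t$ and $|u|\le\eta$. Put
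\[
\varrho=\epsilon+|u|,\qquad X_0=uT+\epsilon w,
\]
where $T$, $N$, $w$ and $\dot w=\nabla_tw$ are taken at $t$. Then $r\le C\varrho$. We claim that, for $0\le\nu<3$,
\begin{equation}\label{mom}
\mathbb E\,r^{-\nu}+\mathbb E|X_0|^{-\nu}\le C_\nu\varrho^{-\nu}.
\end{equation}
If $|u|\ge C_0\epsilon$ with $C_0$ large, then $r$ and $|X_0|$ are both at least $c\varrho$. Otherwise, condition on $y'$. Both $x$ and $X_0$ then have densities at most $C\epsilon^{-3}$ in three dimensions, and \eqref{mom} follows.

\textit{Step $2$}. Use normal coordinates at $\gamma(t)$. At points within distance $C\varrho$ of the origin, the metric and the transport $\Pi$ differ from their Euclidean values by $O(\varrho^2)$. We identify $T_xM$ isometrically with $T_{\gamma(t)}M$ by radial transport. Taylor's formula in $(u,\epsilon y,\epsilon y')$ gives
\[
X=X_0+O(\varrho^2),\qquad v-\Pi v'=uN+\epsilon\dot w+O(\varrho^2),\qquad \Pi v'=T+O(\varrho).
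\]
Since $|X|=r$, it follows that
\[
\det(X,v,\Pi v')=\det(X,v-\Pi v',\Pi v')=\det(X,uN+\epsilon\dot w,T)+O(r\varrho^2).
\]
Combining this with \eqref{Gsing} and $\mathcal U=\Omega+O(r)$, we obtain
\begin{equation}\label{loc}
\mathcal G_0(x,x')(v,v')=\frac1{4\pi}\det\Big(\frac X{|X|^3},\,uN+\epsilon\dot w,\,T\Big)\Omega+O\Big(\frac{\varrho^2}{r^2}\Big).
\end{equation}
By \eqref{mom}, the error has a bounded average.

To replace $X$ by $X_0$ we use the inequality
\[
\Big|\frac X{|X|^3}-\frac{X_0}{|X_0|^3}\Big|\le C|X-X_0|^{1/2}\big(|X|^{-5/2}+|X_0|^{-5/2}\big).
\]
It follows from the mean value theorem if $|X-X_0|\le\frac12\min(|X|,|X_0|)$, and from the triangle inequality otherwise. By \eqref{mom}, the replacement changes the average of \eqref{loc} by at most $C\varrho\cdot\varrho\cdot\varrho^{-5/2}$. Therefore
\begin{equation}\label{key}
\big|K_\epsilon(s,t)-\epsilon^{-1}\kappa_t(u/\epsilon)\,\Omega\big|\le C|u|^{-1/2},
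\end{equation}
where
\[
\kappa_t(\sigma)=\mathbb E\,\frac{\det(\sigma T+w,\ \sigma N+\dot w,\ T)}{4\pi|\sigma T+w|^3}.
\]

\textit{Step $3$}. The numerator in $\kappa_t$ equals $\det(w_\perp,\sigma N+\dot w,T)$. For large $|\sigma|$ the quotient is therefore $O(\sigma^{-2})$. For bounded $\sigma$ it is $O(|\sigma T+w|^{-2})$, which has a bounded average. Thus
\begin{equation}\label{kb}
|\kappa_t(\sigma)|\le C(1+|\sigma|)^{-2},
\end{equation}
and the same bound holds with the absolute value inside $\mathbb E$.

We may then integrate in $\sigma$ before averaging. Put $\sigma'=\sigma+\langle w,T\rangle$. Modulo $T$ we have $\nabla_tw_\perp=\dot w-\langle w,T\rangle N$, so the quotient becomes
\[
\frac{\sigma'\det(w_\perp,N,T)+\det(T,w_\perp,\nabla_tw_\perp)}{4\pi(\sigma'^2+|w_\perp|^2)^{3/2}} .
\]
The first term is odd in $\sigma'$. For the second, use $\int(\sigma'^2+|w_\perp|^2)^{-3/2}d\sigma'=2|w_\perp|^{-2}$. The result is
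\begin{equation}\label{kint}
\int_{\mathbf R}\kappa_t(\sigma)\,d\sigma=\tau(t).
\end{equation}

\textit{Step $4$}. Let $D_\epsilon(s,t)=\epsilon^{-1}\kappa_t(u/\epsilon)$ when $s,t$ lie on the same component and $|u|\le\eta$, and let $D_\epsilon=0$ elsewhere. By \eqref{kb}, $D_\epsilon$ is bounded in $L^1$ and tends to zero at each point off the diagonal. By Step 1, \eqref{key} and dominated convergence,
\[
K_\epsilon-D_\epsilon\Omega\longrightarrow K_0\quad\text{in }L^1 .
\]
In particular $\|K_\epsilon\|_{L^1}$ is bounded. Since \eqref{Jn} is multilinear in $K$, we also have $J_n[K_\epsilon]-J_n[K_0+D_\epsilon\Omega]\to0$.

Expand $J_n[K_0+D_\epsilon\Omega]$. There are $\binom nl$ equal terms with $l$ factors $D_\epsilon\Omega$. In each of these factors substitute $s_i=t_i+\epsilon\sigma_i$. By \eqref{thb} and \eqref{kb}, the integrand is dominated by a constant times $\prod_{i\le l}(1+|\sigma_i|)^{-2}$. Its limit is given almost everywhere by \eqref{cas}. Using \eqref{kint}, we conclude that
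\[
\lim_{\epsilon\to0}J_n[K_\epsilon]=\sum_{l=0}^n\frac1{l!}\Big(-\frac12\sum_j\Cas_j\Tw_j\Big)^lJ_{n-l}[K_0].
\]
This is the coefficient of $z^n$ in the asserted limit.
\end{proof}

Every framing of the link is realized by a smoothing of type (R). Indeed, extend an orthonormal frame $(T,n_1,n_2)$ along the link to vector fields on $M$. Add vector fields vanishing on the link until the whole family $V_i$ spans $TM$, and let $\Phi_y$ be the time-one flow of $\sum y_iV_i$. Then $w_\perp$ has constant components in $(n_1,n_2)$, so $\Tw_j$ is the ordinary twist of the framing $n_1$.

Theorem~\ref{T1} also holds if the harmonic one-forms are held at any other value, with the same constant $C$. That value enters only through the unitary parallel transports in $\Theta$.

\section{Cubic term}\label{s6}

In this section we use the smoothing (H), and the link may be empty. Let $\mathcal K_\epsilon=\Delta^{-1}e^{-\epsilon^2\Delta}d_0^*$, acting from one-forms to zero-forms. The cubic term and the regularized Faddeev-Popov determinant give the factor
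\begin{equation}\label{V}
\mathcal V(\lambda,A)=\exp\Big(\frac{\ii k\lambda}3\int_M\langle A\wedge[A,A]\rangle\Big)\det\big(I+\lambda\mathcal K_\epsilon\ad A\big)=\sum_{m=0}^\infty\lambda^m\mathcal V_m(A).
\end{equation}
The determinant is a Fredholm determinant on zero-forms, and Chern-Simons theory corresponds to $\lambda=1$. Each $\mathcal V_m$ is a polynomial in $A$. By Lemma~\ref{rot}, the $m$-th correction to the one-loop approximation,
\[
Z_m^\epsilon(z)=I_k^\epsilon(F\mathcal V_m)=E[F(\mathsf A)\mathcal V_m(\mathsf A)],
\]
is therefore well defined.

To include all orders at once, we keep the rotated contour \eqref{field} and localize near the critical point $A_0$. That is, we define
\begin{equation}\label{full}
\mathcal Z^\epsilon(k)=\int_{\{\|\mathsf A\|\le k^{-1/3}\}}F(\mathsf A)\,\mathcal V(1,\mathsf A)\,d\mu .
\end{equation}
The radius $k^{-1/3}$ is chosen so that the cubic phase stays bounded.

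Put $f_{\alpha\beta\nu}=\langle E_\alpha,[E_\beta,E_\nu]\rangle$. For a point of $M^m\times\Gamma^q$, list each of its $m$ coordinates in $M$ three times, and then its $q$ coordinates in $\Gamma$. Call this list $x_1,\dots,x_{3m+q}$. For $0\le\epsilon\le1$ and $m+q$ even, set
\begin{equation}\label{Y}
Y^\epsilon_{m,q}=\frac{(-1)^m}{6^mm!\,q!}\int_{M^m\times\Gamma^q}
\prod_{l=1}^mf_{\alpha_{3l-2}\alpha_{3l-1}\alpha_{3l}}\;
\Theta_{\alpha_{3m+1}\dots\alpha_{3m+q}}\;
\operatorname{Pf}\big(P_\epsilon^{\alpha_i\alpha_j}(x_i,x_j)\big).
\end{equation}
The Pfaffian is the signed sum, over all pairings of the list, of wedge products of propagators. Thus $Y^0_{m,q}$ is the sum of the configuration space integrals of the Hodge propagator over all graphs with $m$ trivalent vertices and $q$ vertices on the link. Put
\[
\mathcal J_n^\epsilon=\sum_{m+q=2n}Y^\epsilon_{m,q}.
\]

\begin{theorem}\label{T2}
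Let $A_0$ be any flat connection and $\gamma$ a smooth embedded link.

$(1)$ For $0<\epsilon\le1$ and each $m$,
\[
Z_m^\epsilon(z)=\sum_{q\equiv m\ (\mathrm{mod}\,2)}Y^\epsilon_{m,q}\,z^{(m+q)/2}.
\]
The series is entire. As $\epsilon\to0$ it converges, locally uniformly on $\mathbf C$, to the same series with $\epsilon=0$. In particular $\mathcal J_n^\epsilon\to\mathcal J_n^0$.

$(2)$ For every $N$ and $0<\delta<1/6$ there is a constant $C$ such that
\[
\Big|\mathcal Z^\epsilon(k)-\sum_{n<N}\mathcal J_n^\epsilon z^n\Big|\le Ck^{-N}
\qquad(k\ge1,\ k^{-\delta}\le\epsilon\le1).
\]
\end{theorem}

For comparisons of heat kernel and configuration space definitions of diagrams in other settings, see \cite{Co,CFG,WY}.

\begin{proof}
\textit{Step $1$}. We prove the formula for $Z^\epsilon_m$ by the superfield method of \cite{AS1}. Let $\varphi_i$ be orthonormal eigenfunctions of $\Delta$ on zero-forms, with eigenvalues $\mu_i>0$. Let $c_i$ and $\hat c_i$ be Grassmann variables which anticommute with one-forms. Give them the fermionic Gaussian expectation with
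\[
\langle\hat c_ic_j\rangle=z\mu_i^{-1}e^{-\epsilon^2\mu_i}\delta_{ij},\qquad \langle c_ic_j\rangle=\langle\hat c_i\hat c_j\rangle=0 .
\]
Put
\[
c=\sum_ic_i\varphi_i,\qquad \hat c=\sum_i\hat c_i\,{*d_0\varphi_i},\qquad \mathcal A=c+\mathsf A+\hat c .
\]
We first keep finitely many ghost modes. Since $\epsilon>0$, the truncated kernels converge uniformly and the truncated operators converge in trace norm. The resulting identities therefore pass to the limit.

The components $\mathcal A^\alpha$ anticommute, and $f$ is totally antisymmetric. Moreover $\ii k/3=-1/6z$. With $M_{ij}=(d_0\varphi_i,[\mathsf A,\varphi_j])$, we obtain
\[
-\frac1{6z}\int_Mf_{\alpha\beta\nu}\mathcal A^\alpha\mathcal A^\beta\mathcal A^\nu
=\frac{\ii k}3\int_M\langle\mathsf A\wedge[\mathsf A,\mathsf A]\rangle+\frac1z\sum_{i,j}\hat c_ic_jM_{ij}.
\]
The sign of the last term comes from moving $c_j$ past $\mathsf A$. Next,
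\[
\Big\langle\exp\Big(\frac\lambda z\sum_{i,j}\hat c_ic_jM_{ij}\Big)\Big\rangle
=\det\big(\delta_{ij}+\lambda\mu_i^{-1}e^{-\epsilon^2\mu_i}M_{ij}\big)
=\det(I+\lambda\mathcal K_\epsilon\ad\mathsf A).
\]
Consequently
\[
\mathcal V_m(\mathsf A)=\frac1{m!}\Big\langle\Big(-\frac1{6z}\int_Mf_{\alpha\beta\nu}\mathcal A^\alpha\mathcal A^\beta\mathcal A^\nu\Big)^m\Big\rangle .
\]

In \eqref{dyson} we may replace $\mathsf A$ by $\mathcal A$, since only the one-form part contributes to an integral over $\Gamma$. Comparison with \eqref{P} gives
\[
E\langle\mathcal A^\alpha(x)\mathcal A^\beta(x')\rangle=zP_\epsilon^{\alpha\beta}(x,x').
\]
Wick's formula for the $3m+q$ anticommuting factors now yields $z^{(3m+q)/2}$ times the Pfaffian in \eqref{Y}. The vertices supply the factor $z^{-m}$. Expectations may be taken term by term, as in Proposition~\ref{chord}. This proves the formula.

\textit{Step $2$}. By Lemmas \ref{prop} and \ref{dom}, \eqref{thb} and dominated convergence, $Y^\epsilon_{m,q}\to Y^0_{m,q}$.

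It remains to control the sum over $q$ for fixed $m$. In a given pairing, suppose that $q'\le3m$ of the link points are paired with points of $M$, and that the other $2n=q-q'$ are paired among themselves. The latter pairs contribute $n$ uniformly bounded factors $K_\epsilon$, in variables on which no other propagator depends. The remaining propagators form one of finitely many products on $M^m\times\Gamma^{q'}$, and Lemma~\ref{dom} applies to each of them.

The number of ways to choose the $q'$ points and to pair the others, divided by $q!$, is
\[
\frac1{q!}\binom q{q'}\frac{(2n)!}{2^nn!}=\frac1{q'!\,2^nn!}.
\]
With \eqref{thb}, the series for $Z^\epsilon_m$ is therefore dominated term by term, uniformly in $\epsilon\in[0,1]$, by
\[
C_m\sum_{q'\le3m}|z|^{(m+q')/2}\sum_{n=0}^\infty\frac{(C|z|)^n}{n!}.
\]
This proves (1). It also shows that each $\mathcal J^\epsilon_n$ is bounded in $\epsilon$.

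\textit{Step $3$}. Write $\mathsf A=k^{-1/2}\mathsf A_1$, where $\mathsf A_1$ does not depend on $k$. The integrand of \eqref{full} is $\psi(k^{-1/2})$, where
\[
\psi(\zeta)=F(\zeta\mathsf A_1)\exp\Big(\frac{\ii\zeta}3\int_M\langle\mathsf A_1\wedge[\mathsf A_1,\mathsf A_1]\rangle\Big)\det(I+\zeta\mathcal K_\epsilon\ad\mathsf A_1)=\sum_{l=0}^\infty\psi_l\zeta^l .
\]
By Step 1, $k^{-l/2}E[\psi_l]$ vanishes for odd $l$, and equals $\mathcal J_n^\epsilon z^n$ for $l=2n$.

By Weyl's law, the trace norm of $\mathcal K_\epsilon$ is $\sum\mu_i^{-1/2}e^{-\epsilon^2\mu_i}\le C\epsilon^{-2}$. Put $\Lambda=\epsilon^{-1}+\|\mathsf A_1\|\ge1$. On the disc $|\zeta|\le16\Lambda^{-3}$, the three numbers
\[
|\zeta|\,\|\mathsf A_1\|,\qquad|\zeta|\,\|\mathsf A_1\|^3,\qquad|\zeta|\,\epsilon^{-2}\|\mathsf A_1\|
\]
are at most $16$. A Fredholm determinant $\det(I+\mathcal B)$ is bounded by the exponential of the trace norm of $\mathcal B$. Hence $|\psi|\le C$ on this disc, with $C$ independent of $\epsilon$. Cauchy's estimate gives
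\[
|\psi_l|\le C(\Lambda^3/16)^l .
\]

Let $\epsilon\ge k^{-\delta}$, and fix an integer $L\ge1$. On the domain of \eqref{full} we have $\|\mathsf A_1\|\le k^{1/6}$, so that $\Lambda^3k^{-1/2}\le8$. There the sum of the terms with $l\ge L$ is at most $C(\Lambda^3k^{-1/2})^L$. Outside the domain we have $\Lambda^3k^{-1/2}>1$. There the sum of the terms with $l<L$ obeys the same bound. Thus
\begin{equation}\label{rem}
\Big|\mathcal Z^\epsilon(k)-\sum_{2n<L}\mathcal J_n^\epsilon z^n\Big|\le Ck^{-L/2}E[\Lambda^{3L}].
\end{equation}

\textit{Step $4$}. The heat kernel bound $\sum_ie^{-t\lambda_i^2}|e_i(x)|^2\le Ct^{-3/2}$ holds for all $t>0$, since the zero modes are omitted. It gives
\[
E|\mathsf A_1(x)|^2=\frac12\sum_i\frac{e^{-\epsilon^2\lambda_i^2}}{|\lambda_i|}|e_i^A(x)|^2
\le C\int_0^\infty t^{-1/2}(t+\epsilon^2)^{-3/2}dt=2C\epsilon^{-2}.
\]
Write $\mathsf A_1=e^{-\epsilon^2\Delta/4}\mathsf A_1'$, where $\mathsf A_1'$ is the same field at scale $\epsilon/\sqrt2$. For $j\ge2$, the operator $e^{-\epsilon^2\Delta/4}$ maps $L^j$ to $L^\infty$ with norm at most $C\epsilon^{-3/j}$. Since $\mathsf A_1'$ is Gaussian,
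\[
E\|\mathsf A_1\|^j\le C_j\epsilon^{-3}E\|\mathsf A_1'\|_{L^j}^j\le C_j'\epsilon^{-3-j}.
\]
The right side of \eqref{rem} is therefore at most $C_Lk^{3\delta-L(1/2-3\delta)}$. Since $\delta<1/6$, we can choose $L\ge2N$ so that this is $O(k^{-N})$. The terms with $N\le n<L/2$ are also $O(k^{-N})$, uniformly in $\epsilon$, by Step 2. This proves (2).
\end{proof}

\section{Example}\label{s7}

Let $M$ be the unit sphere $S^3\subset\mathbf C^2$, and let $A_0=0$. Take $G=SU(2)$ with the inner product $-\Tr XY$. For $0<\theta\le\pi/2$, consider the Hopf link
\[
\gamma_1(s)=(e^{\ii s},0),\qquad\gamma_2(t)=(\cos\theta\,e^{\ii t},\ \sin\theta\,e^{\ii t}),
\]
with the two-dimensional representation on both components. We orient $S^3$ so that the linking number is $1$. These links are all isotopic. Write $\mathcal W_\theta$ for the function $\mathcal W$ of Theorem~\ref{T1}.

\begin{proposition}\label{hopf}
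We have
\begin{align*}
\mathcal W_{\pi/2}(z)&=4\cosh\frac z2+2z\sinh\frac z2=4+\frac32z^2+O(z^4),\\
\lim_{\theta\to0}\mathcal W_\theta(z)&=3e^{-z/2}+e^{3z/2}=4+\frac32z^2+\frac12z^3+O(z^4),
\end{align*}
the limit being locally uniform. Hence $\mathcal W$ is not an isotopy invariant, even up to factors $e^{cz}$.
\end{proposition}

\begin{proof}
\textit{Step $1$}. Here $K_0$ is a scalar kernel times $\Omega$. Each great circle is fixed pointwise by a reflection of $S^3$, and reflections change the sign of $\mathcal G$. So $K_0$ vanishes when both points lie on the same component.

By invariance under the Hopf circle action, the mutual kernel has the form $b_\theta(s-t)\Omega$. Its double integral is the linking number, because $\mathcal G$ applied to the current of $\gamma_2$ is a primitive of the Poincar\'e dual of $\gamma_2$. Thus $\int_{-\pi}^\pi b_\theta(u)\,du=1/2\pi$.

Let $\vartheta_{\alpha_1\dots\alpha_n}(s)$ be the trace of the product of the $E_{\alpha_i}$, taken in the order of the $s_i$. Each chord has two orientations, so \eqref{Jn} becomes
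\begin{equation}\label{hJ}
J_n[K_0]=\frac1{n!}\int\vartheta_{\alpha_1\dots\alpha_n}(s)\,\vartheta_{\alpha_1\dots\alpha_n}(t)\prod_ib_\theta(s_i-t_i)\,ds\,dt .
\end{equation}
In particular $J_1[K_0]=0$ for every $\theta$.

\textit{Step $2$}. For $\theta=\pi/2$ the two circles can be rotated independently, so $b_\theta=1/4\pi^2$. Averaging over $s$ symmetrizes the product in $\vartheta$. The average is the derivative $\partial_{\alpha_1}\cdots\partial_{\alpha_n}$, at the origin of $\mathbf R^3$, of
\[
\Tr\exp(x^\alpha E_\alpha)=2\cos(|x|/\sqrt2).
\]
Let $p_n$ be the homogeneous part of degree $n$ of this function. Then \eqref{hJ} equals $p_n(\partial)p_n$, and it vanishes for odd $n$. For $n=2m$ we use
\[
p_{2m}=\frac{2(-1)^m|x|^{2m}}{2^m(2m)!},\qquad \Big(\sum_\alpha\partial_\alpha^2\Big)^m|x|^{2m}=(2m+1)!,
\]
and obtain
\[
J_{2m}[K_0]=\frac{4(2m+1)}{4^m(2m)!}.
\]
Summing over $m$ gives the first formula.

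\textit{Step $3$}. Let $\theta\to0$. For $u\ne0$, $b_\theta(u)$ tends to the self-kernel of a great circle, which is zero. The convergence is uniform away from $u=0$.

Near $(\theta,u)=(0,0)$, the function $\det(X,v,\Pi v')$ in \eqref{Gsing} is smooth. It vanishes for $\theta=0$, and it is $O(\theta^2+u^2)$. So it is $O(\theta(\theta+|u|))$. Since $\cos r=\cos\theta\cos u$, the distance $r$ is comparable to $\theta+|u|$. Therefore
\[
|b_\theta(u)|\le C+C\theta(\theta+|u|)^{-2}.
\]
Thus $2\pi b_\theta$ is an approximate identity, bounded in $L^1$.

For distinct $t_i$ we have $\vartheta(s)=\vartheta(t)$ whenever $s$ is close enough to $t$. Hence \eqref{hJ} tends to $\Tr\Omega^n/n!$, the trace being taken on $\mathbf C^2\otimes\mathbf C^2$. The eigenvalues of $\Omega$ there are $-\frac12,-\frac12,-\frac12,\frac32$. Together with \eqref{Jb}, this gives the second formula.

Finally, suppose that $\mathcal W_\theta=e^{cz}\mathcal W_{\pi/2}$. The linear terms force $c=0$. The cubic terms then disagree for small $\theta$.
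\end{proof}

Step 2 shows that the bound $C^{n+1}/n!$ in Theorem~\ref{T1} cannot be improved, apart from the value of $C$.

In \cite[Section 6]{MN}, the one-loop integral of a two-component link with linking number $L$ is given as $3e^{-Lz/2}+e^{3Lz/2}$, plus self-linking terms which are stated to vanish. For the Hopf link with $\theta=\pi/2$, Theorem~\ref{T1} and Proposition~\ref{hopf} give instead
\[
\lim_{\epsilon\to0}I_k^\epsilon(F)=e^{-3\ii(\Tw_1+\Tw_2)/8k}\Big(4\cos\frac1{4k}-\frac1k\sin\frac1{4k}\Big),
\]
since $\Cas_j=3/2$. No value of the twists reconciles the two expressions. The difference arises because the matrices in the second trace must be permuted along with the Wick pairing. By cyclicity of the trace, omitting this permutation has no effect for at most two chords. The formula of \cite{MN} is recovered here in the limit where the two components merge.

\begin{thebibliography}{99}\small

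\bibitem{AM} S. Albeverio and I. Mitoma, Asymptotic expansion of perturbative Chern-Simons theory via Wiener space, Bull. Sci. Math. 133 (2009), 272--314.

\bibitem{ASc} S. Albeverio and J. Sch\"afer, Abelian Chern-Simons theory and linking numbers via oscillatory integrals, J. Math. Phys. 36 (1995), 2157--2169.

\bibitem{ASe} S. Albeverio and A. Sengupta, A mathematical construction of the non-Abelian Chern-Simons functional integral, Comm. Math. Phys. 186 (1997), 563--579.

\bibitem{AF} D. Altschuler and L. Freidel, Vassiliev knot invariants and Chern-Simons perturbation theory to all orders, Comm. Math. Phys. 187 (1997), 261--287.

\bibitem{AS1} S. Axelrod and I. M. Singer, Chern-Simons perturbation theory, arXiv:hep-th/9110056.

\bibitem{AS2} S. Axelrod and I. M. Singer, Chern-Simons perturbation theory II, J. Differential Geom. 39 (1994), 173--213.

\bibitem{BN} D. Bar-Natan, Perturbative Chern-Simons theory, J. Knot Theory Ramifications 4 (1995), 503--547.

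\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, Heat Kernels and Dirac Operators, Springer, 1992.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, Real Algebraic Geometry, Springer, 1998.

\bibitem{BT} R. Bott and C. Taubes, On the self-linking of knots, J. Math. Phys. 35 (1994), 5247--5287.

\bibitem{Ca} G. C\u alug\u areanu, Sur les classes d'isotopie des n\oe uds tridimensionnels et leurs invariants, Czechoslovak Math. J. 11 (1961), 588--625.

\bibitem{CM} A. S. Cattaneo and P. Mnev, Remarks on Chern-Simons invariants, arXiv:0811.2045.

\bibitem{Co} K. Costello, Renormalization and Effective Field Theory, Amer. Math. Soc., 2011.

\bibitem{CFG} K. Costello, J. Francis and O. Gwilliam, Chern-Simons factorization algebras and knot polynomials, arXiv:2602.12412.

\bibitem{dR} G. de Rham, Differentiable Manifolds, Springer, 1984.

\bibitem{GMM} E. Guadagnini, M. Martellini and M. Mintchev, Wilson lines in Chern-Simons theory and link invariants, Nuclear Phys. B 330 (1990), 575--607.

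\bibitem{Ha} A. Hahn, The Wilson loop observables of Chern-Simons theory on $\mathbf R^3$ in axial gauge, Comm. Math. Phys. 248 (2004), 467--499.

\bibitem{HLTV} R. Hardt, P. Lambrechts, V. Turchin and I. Voli\'c, Real homotopy theory of semi-algebraic sets, Algebr. Geom. Topol. 11 (2011), 2477--2545.

\bibitem{Ia} V. Iacovino, Master equation and perturbative Chern-Simons theory, arXiv:0811.2181.

\bibitem{It} K. It\^o, Generalized uniform complex measures in the Hilbertian metric space with their application to the Feynman integral, Proc. Fifth Berkeley Sympos. Math. Statist. Probab., Vol. II, 1967, 145--161.

\bibitem{Ko} M. Kontsevich, Feynman diagrams and low-dimensional topology, First European Congress of Mathematics, Vol. II, Birkh\"auser, 1994, 97--121.

\bibitem{MT} P. Malliavin and S. Taniguchi, Analytic functions, Cauchy formula, and stationary phase on a real abstract Wiener space, J. Funct. Anal. 143 (1997), 470--528.

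\bibitem{Mi} I. Mitoma, Perturbative expansion of the Chern-Simons integral, RIMS K\^oky\^uroku 1859.

\bibitem{MN} I. Mitoma and S. Nishikawa, Asymptotic expansion of the one-loop approximation of the Chern-Simons integral in an abstract Wiener space setting, arXiv:0707.0047.

\bibitem{MW} P. Mnev and K. Wernli, Perturbative Chern-Simons invariants from non-acyclic flat connections, arXiv:2512.17638.

\bibitem{WY} M. Wang and J. Yan, Renormalizations in holomorphic field theories on K\"ahler manifolds, arXiv:2608.00546.

\bibitem{We} J. Weitsman, Fermionization and convergent perturbation expansions in Chern-Simons gauge theory, arXiv:0902.0097.

\bibitem{Wi} E. Witten, Quantum field theory and the Jones polynomial, Comm. Math. Phys. 121 (1989), 351--399.

\end{thebibliography}

\end{document}
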